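\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Synchronizing loop shortening]
  {A short proof that loop shortening\\ can be made synchronous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Elder's theorem that the asynchronous and
synchronous versions of the loop shortening property are equivalent, with
or without a basepoint.
\end{abstract}

\maketitle

\section{Introduction}

In this article we give a new proof of the central theorem of Elder
\cite{Eloop} on the \emph{loop shortening property} and the
\emph{basepoint loop shortening property}. These are analogues for loops
of the falsification by fellow traveler property of Neumann and Shapiro
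\cite{NS}. Each asks that every loop in a Cayley graph be fellow traveled
by a shorter one, and the theorem says that it makes no difference whether
the fellow traveling is synchronous or asynchronous
\cite[Theorem 3.2]{Eloop}. We prove this as Theorem \ref{thm:main}.
Theorems \ref{thm:quad} and \ref{thm:ac} then recover Elder's two
consequences: a quadratic isoperimetric function and, in the basepoint
case, almost convexity in the sense of Cannon \cite{Cannon}.

For the falsification by fellow traveler property the corresponding
equivalence has a quick proof \cite{Efftp}, which shortens the first
non-geodesic prefix of a path and compares two geodesics. A hypothesis
about loops gives no way to shorten such a prefix. The proof in
\cite{Eloop} instead normalizes the reparameterization and distinguishes
three cases, according to how far one loop runs ahead of or behind the
other. In two of the cases a new loop is spliced together and then
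compared with the original, one piece at a time. The resulting constant is
$6k+1$, where $k$ is the asynchronous constant. We know of no other proof.

Our proof keeps only a polygon inscribed in the shorter loop, and then
chooses, among all shorter polygons, one \emph{nearest} to the original
loop. This polygon is automatically synchronous. The three cases and the
piecewise comparisons disappear, and the constant becomes $3k+3$.

Exchanging an arc of one loop for an arc of the other, at a cost of $2k$,
is Elder's idea, as is checking distances only at integer times. Passing
to an inscribed geodesic polygon is a classical device, familiar from
Birkhoff's curve shortening \cite{Birkhoff}, and Elvey Price \cite{EP}
uses an inscribed quadrilateral to show that a particular loop cannot be
shortened. The new ingredient is the extremal choice in Lemma
\ref{lem:nearest}.

\section{Preliminaries}

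Let $G$ be a group with finite generating set $X$, and let $d$ be the path
metric on its Cayley graph. Paths are edge paths, and may cross an edge in
either direction. A path $w$ of length $|w|$ is parameterized by arc
length, with $w(t)=w(|w|)$ for $t\geq |w|$. In particular
$d(w(s),w(t))\leq |s-t|$. A \emph{loop} is a path with $w(0)=w(|w|)$.

\begin{defn}[Fellow traveling]
Paths $w$ and $u$ \emph{asynchronously $k$-fellow travel} if
$d(w(t),u(\phi(t)))\leq k$ for all $t\geq 0$, for some proper
non-decreasing function $\phi:[0,\infty)\to[0,\infty)$. They
\emph{synchronously $k$-fellow travel} if this holds with $\phi(t)=t$.
\end{defn}

\begin{defn}[Loop shortening properties]
The pair $(G,X)$ has the \emph{(a)synchronous [basepoint] loop shortening
property} with constant $k$ if every loop $w$ of positive length
(a)synchronously $k$-fellow travels some loop $u$ with $|u|<|w|$ [and
$u(0)=w(0)$].
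\end{defn}

\noindent
Text in square brackets applies to the basepoint version only. Since $k$
may be increased, we always take it to be a positive integer.

\begin{defn}[Almost convex]
Let $B(N)$ be the closed ball of radius $N\in\mathbb N$ about the
identity. The pair $(G,X)$ is \emph{almost convex} if there is a $C$ such
that, for every $N$, any two vertices of $B(N)$ at distance at most $2$
are joined in $B(N)$ by a path of length at most $C$.
\end{defn}

\begin{defn}[Isoperimetric function]
Given a presentation $\langle X\mid R\rangle$ of $G$, the \emph{area}
$A(w)$ of a loop $w$ is the least number of conjugates of elements of
$R^{\pm1}$ whose product is freely equal to the label of $w$. A function
$f$ is an \emph{isoperimetric function} if $A(w)\leq f(n)$ whenever
$|w|\leq n$.
\end{defn}

\section{Asynchronous versus synchronous}

In this section we prove the main theorem. Fix $k$ and a loop $w$ of
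length $n\geq1$.

\begin{defn}[Polygon]
A \emph{[based] polygon} is a sequence of vertices $x=(x_0,\dots,x_n)$,
its \emph{corners}, such that $x_n=x_0\ [=w(0)]$ and $d(x_t,w(t))\leq k$
for each $t$. We regard $x_0$ and $x_n$ as a single corner. Put
\[
 s_t=\sum_{i=1}^{t}d(x_{i-1},x_i),\qquad
 D(x)=\sum_{t=1}^{n}d(x_t,w(t)).
\]
The \emph{length} of $x$ is $s_n$, and $x$ is \emph{short} if $s_n<n$.
\end{defn}

\begin{lem}[Nearest short polygon]\label{lem:nearest}
Suppose that $d(w(t-1),w(t))=1$ for $t=1,\dots,n$. If $x$ minimizes $D$
among short [based] polygons, then $|s_t-t|\leq 2k+2$ for $t=0,\dots,n$.
\end{lem}

\begin{proof}
The polygon $(w(0),\dots,w(n))$ is not short, so some corner $x_t$ differs
from $w(t)$. Moving it one edge toward $w(t)$ lowers $D$ and adds at most
$2$ to the length. The new [based] polygon cannot be short, so
\begin{equation}\label{eq:total}
 s_n\geq n-2.
\end{equation}

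Now let $0\leq i\leq j\leq n$, and replace $x_i,\dots,x_j$ by
$w(i),\dots,w(j)$. This exchanges an arc of length $s_j-s_i$ for one of
length $j-i$. The complementary arc grows by at most $2k$, since only its
two ends move. The new [based] polygon either equals $x$ or has smaller
$D$, so it cannot be shorter than $x$. Therefore
\begin{equation}\label{eq:arc}
 s_j-s_i\leq j-i+2k.
\end{equation}
Taking $(i,j)=(0,t)$ gives $s_t\leq t+2k$. Taking $(i,j)=(t,n)$ and using
\eqref{eq:total} gives $s_t\geq s_n-(n-t)-2k\geq t-2k-2$.
\end{proof}

\begin{thm}\label{thm:main}
The asynchronous and synchronous [basepoint] loop shortening properties
are equivalent for $(G,X)$. If the first holds with constant $k$, then the
second holds with constant $3k+3$.
\end{thm}

\begin{proof}
The synchronous property is a special case of the asynchronous one. For
the converse, let $w$ be a loop of length $n\geq 1$, and let $u$ and
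$\phi$ be given by the asynchronous property. We may assume that no edge
of $w$ has equal endpoints, since deleting such an edge leaves a shorter
loop, with the same basepoint, which synchronously $1$-fellow travels $w$.

Put $y_t=u(\lfloor\phi(t)\rfloor)$ for $t=0,\dots,n-1$ [but $y_0=u(0)$],
and put $y_n=y_0$. Each $d(y_t,w(t))$ is an integer less than $k+1$, so
$y$ is a [based] polygon. Its corners occur in order around $u$, so its
length is at most $|u|<n$.

Thus short [based] polygons exist. As $D$ takes non-negative integer
values, we can choose one, $x$, which minimizes $D$. Join its consecutive
corners by geodesics to form a loop $v$. Then $|v|=s_n<n$ and $v(s_t)=x_t$
[and $v(0)=w(0)$]. By Lemma \ref{lem:nearest},
\[
 d(v(t),w(t))\leq d(v(t),v(s_t))+d(x_t,w(t))\leq |t-s_t|+k\leq 3k+2
\]
for $t=0,\dots,n$. Every real $t\in[0,n]$ is within $\frac12$ of one of
these integers, and both loops are stationary after time $n$. Hence
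$d(v(t),w(t))\leq 3k+3$ for all $t\geq0$.
\end{proof}

\begin{rem}\label{rem:based}
We used \eqref{eq:arc} only for arcs with an end at $x_0=x_n$. In the
basepoint case that end does not move, so $2k$ can be replaced by $k$, and
the final constant becomes $2k+3$. The same argument applies to open
polygons with $x_0=w(0)$ and $x_n=w(n)$, and so also proves the
equivalence in \cite{Efftp} for the falsification by fellow traveler
property.
\end{rem}

\section{Quadratic isoperimetric function and almost convexity}

In this section we deduce the other two general results of \cite{Eloop}.
The arguments are essentially Elder's, and are included for completeness.
In both, $c$ is the synchronous constant supplied by Theorem
\ref{thm:main}.

\begin{thm}\label{thm:quad}
If $(G,X)$ has the asynchronous loop shortening property, then $G$ has a
finite presentation with isoperimetric function $n(n+1)/2$.
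\end{thm}

\begin{proof}
Let $R$ be the finite set of labels of loops of length at most $2c+2$.
Given a loop $w$ of length $n\geq1$, take a shorter loop $v$ which
synchronously $c$-fellow travels it. Join $w(t)$ to $v(t)$ by a geodesic
for $t=0,\dots,n$, using the same geodesic for $t=0$ and $t=n$. This cuts
the annulus between the loops into $n$ cells with labels in $R$. So the
label of $w$ is freely equal to a product of $n$ conjugates of elements of
$R$ and a conjugate of the label of $v$. By induction on $n$, we have
$G=\langle X\mid R\rangle$ and $A(w)\leq n(n+1)/2$.
\end{proof}

\begin{thm}\label{thm:ac}
If $(G,X)$ has the asynchronous basepoint loop shortening property, then
it is almost convex.
\end{thm}

\begin{proof}
Let $p,q\in B(N)$ be vertices joined by a path $\gamma$ of length at most
$2$. Let $\alpha,\beta$ be geodesics from the identity to $p,q$, and let
$w=\alpha\gamma\beta^{-1}$, a loop of length $n\leq 2N+2$. If $N\leq c$,
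then $\alpha^{-1}\beta$ joins $p$ to $q$ in $B(N)$ and has length at most
$2c$. A loop at the identity of length at most $2N$ lies in $B(N)$, so if
$n\leq 2N$ we can use $\gamma$.

Otherwise put $a=N-c$ and $b=n-a$, and note that
$|\alpha|,|\beta|\geq N-1\geq a$. Shortening $w$ at most twice gives a
loop $v$ at the identity which has length at most $2N$, hence lies in
$B(N)$, and synchronously $2c$-fellow travels $w$. The vertices
$w(a),v(a),v(b),w(b)$ all lie in $B(a)$, because each is at most $a$ edges
from an end of its loop. So geodesics from $w(a)$ to $v(a)$ and from
$v(b)$ to $w(b)$, having length at most $2c$, lie in $B(a+c)=B(N)$.

Go from $p$ back along $\alpha$ to $w(a)$, across to $v(a)$, along $v$ to
$v(b)$, across to $w(b)=\beta(a)$, and along $\beta$ to $q$. This path
lies in $B(N)$, and its length is at most $c+2c+(b-a)+2c+c\leq 8c+2$.
\end{proof}

\section{Open questions}

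Elder asked whether the two properties depend on the generating set, and
whether they differ from each other. Elvey Price \cite{EP} showed that
both depend on the generating set, already for $F_2\times F_2$, and
recorded the second question as open. By the proof of Theorem
\ref{thm:main}, it can be put without reference to parameterizations: if
for some $k$ every loop of positive length has a short polygon, is there a
$k'$ for which every such loop has a short based polygon? We also do not
know whether the coefficients $3$ in Theorem \ref{thm:main} and $2$ in
Remark \ref{rem:based} can be lowered for Cayley graphs.

\begin{thebibliography}{9}

\bibitem{Birkhoff}
G.~D. Birkhoff, \emph{Dynamical systems with two degrees of freedom},
Trans. Amer. Math. Soc. \textbf{18} (1917), 199--300.

\bibitem{Cannon}
J.~W. Cannon, \emph{Almost convex groups},
Geom. Dedicata \textbf{22} (1987), 197--210.

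\bibitem{Efftp}
M.~J. Elder, \emph{Finiteness and the falsification by fellow traveler
property}, Geom. Dedicata \textbf{95} (2002), 103--113;
arXiv:math/0611873.

\bibitem{Eloop}
M.~J. Elder, \emph{The loop shortening property and almost convexity},
Geom. Dedicata \textbf{102} (2003), 1--18; arXiv:math/0611877.

\bibitem{EP}
A.~Elvey Price, \emph{A Cayley graph for $F_2\times F_2$ which is not
minimally almost convex}, arXiv:1611.00101.

\bibitem{NS}
W.~D. Neumann and M.~Shapiro, \emph{Automatic structures, rational growth,
and geometrically finite hyperbolic groups},
Invent. Math. \textbf{120} (1995), 259--287.

\end{thebibliography}

\end{document}
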